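\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{mainthm}{Theorem}
\newtheorem{maincor}[mainthm]{Corollary}
\theoremstyle{definition}
\newtheorem{rk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\MM}{\mathfrak{M}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Jt}{\widetilde{J}}
\newcommand{\Qt}{\widetilde{Q}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
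\newcommand{\ze}{\zeta}
\newcommand{\oh}{\frac12}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\re}{\mathrm{re}}
\newcommand{\im}{\mathrm{im}}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\udim}{\operatorname{\underline{dim}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\rank}{rk}
\DeclareMathOperator{\crit}{crit}

\begin{document}

\title[Motivic invariants of the conifold and the supertrace form]
{Motivic Donaldson--Thomas invariants of the conifold and the supertrace form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the product formula of Morrison, Mozgovoy, Nagao and
Szendr\H oi for the motivic Donaldson--Thomas series of the conifold quiver in
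every chamber. When two of the four arrows are fixed, the potential is a
quadratic form in the other two. We express its rank through the supertrace form
on an endomorphism algebra. As a result, no table of $\Hom$ spaces has to be
computed, and no $\lambda$-ring or power structure is needed.
\end{abstract}

\maketitle

\section*{Introduction}

A \emph{motivic Donaldson--Thomas} (DT) \emph{invariant} is attached to a moduli
space presented as the critical locus of a function. It is the normalized motivic
vanishing cycle of that function, and its Euler characteristic is the numerical
DT invariant \cite{KS,BBS}. The basic example containing a compact curve is the
resolved conifold $Y=\mathcal O_{\mathbb P^1}(-1,-1)$, whose moduli spaces can be
described by a quiver with potential. The numerical invariants of this quiver
were introduced by Szendr\H oi \cite{Sz}, and were computed by Young \cite{Yo} in
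one chamber and by Nagao and Nakajima \cite{NN} in all of them. Morrison,
Mozgovoy, Nagao and Szendr\H oi \cite{MMNS} proved the motivic formula.

The main step in \cite{MMNS} is the evaluation of a universal series, and it is
done there in two ways. The first uses a dimension count for normal forms indexed
by four partitions; this method is extended to other toric threefolds in
\cite{MN}. The second tabulates two kinds of $\Hom$ spaces for all pairs of
indecomposable representations of a cyclic quiver, and then uses Hua's formula
and a power structure. In both, the terms coupling different indecomposables
cancel at the end of the calculation. Later work treats a deformation of the
potential \cite{CMPS} and, in the framework of \cite{KS}, the more general case
of $(-2)$-curves \cite{DM}.

The aim of this paper is to give a proof in which the coupling terms are never
computed. It has three steps.
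\begin{itemize}
\item A representation is a pair of odd operators $x,z$ on a super vector space,
and the potential is $\str(x^2z^2)$. Its rank as a quadratic form in $z$ is
determined by the supertrace form on the centralizer of $x$
(Lemma~\ref{lem:rank}).
\item A trace form vanishes on the radical of an algebra. Hence different Jordan
blocks of $x$ do not interact, and the universal series is a product.
\item A framed representation has a largest subrepresentation of maximal weight
containing the framing vector. This gives the formula in every chamber.
\end{itemize}
Besides linear algebra and standard properties of motives, we use only King's
construction of the moduli spaces and the formula of \cite{BBS} for the vanishing
cycle of a torus-equivariant function. We do not use the Feit--Fine formula, the
quantum torus, or the classification of stable modules from \cite{NN}.

The main simplification is Lemma~\ref{lem:rank}, and much of what surrounds it is
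borrowed. The plan of evaluating a universal series and then factorizing it is
that of \cite{MMNS}. So is the splitting into nilpotent and invertible parts,
which goes back to Feit and Fine \cite{FF}. The cancellation of the radical in
$[\End]/[\Aut]$ is used in \cite{Mo2,MMNS}. The third step is a short form of the
Hall algebra arguments of \cite{ER,Mo1,Mo3,Na}. The generators $x,z$ are known
from the presentation of the conifold algebra in \cite{LS}.

Lemma~\ref{lem:rank} was suggested by the way Klebanov and Witten \cite{KW}
obtain the potential, by integrating out two massive loops (see also \cite{DM}).
Integrating in the other order gives an exponential sum over an endomorphism
algebra, of the kind studied in \cite{DGT,DP}, and the lemma is an elementary
substitute for that exchange. Odd Jordan chains of a two-cycle play a similar
role in Xing's recent work on local $\mathrm{PdP}_2$ \cite{Xi}.

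\subsection*{Main result}
Let $\Jt$ be the Jacobian algebra of the framed conifold quiver. For $\ze\in\R^2$
and $\al\in\N^2$, write $\MM_\ze(\Jt,\al)$ for the moduli space of $\ze$-stable
$\Jt$-modules of dimension vector $(\al,1)$; the definitions are recalled in
Section~\ref{sec:prelim}. With $y^\al=y_0^{\al_0}y_1^{\al_1}$, set
\[
Z_\ze(y_0,y_1)=\sum_{\al\in\N^2}\bigl[\MM_\ze(\Jt,\al)\bigr]_\vir\,y^\al .
\]
The set of positive roots is $\Delta_+=\Delta_+^\re\sqcup\Delta_+^\im$, where
\[
\Delta_+^\re=\{\al\in\N^2\mid \al_0-\al_1=\pm1\},\qquad
\Delta_+^\im=\{(n,n)\mid n\ge1\}.
\]
For $\al\in\Delta_+$, define $Z_\al$ by
\[
Z_\al(-y_0,y_1)=
\begin{cases}
\displaystyle\prod_{j=0}^{\al_0-1}\bigl(1-\LL^{-\frac{\al_0}2+\oh+j}y^\al\bigr)
&\al\in\Delta_+^\re,\\
\displaystyle\prod_{j=0}^{\al_0-1}\bigl(1-\LL^{-\frac{\al_0}2+1+j}y^\al\bigr)^{-1}
\bigl(1-\LL^{-\frac{\al_0}2+2+j}y^\al\bigr)^{-1}
&\al\in\Delta_+^\im.
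\end{cases}
\]
We prove the following statement, which is Theorem~1 of \cite{MMNS}.

\begin{mainthm}\label{thm:main}
If $\ze\in\R^2$ satisfies $\ze\cdot\al\ne0$ for all $\al\in\Delta_+$, then
\[
Z_\ze(y_0,y_1)=\prod_{\substack{\al\in\Delta_+\\ \ze\cdot\al<0}}Z_\al(y_0,y_1).
\]
\end{mainthm}

Two of the chambers describe ideal sheaves and stable pairs (PT) on $Y$
\cite{NN}. In the variables $s=y_0y_1$ and $T=y_1^{-1}$, they give Corollary~2 of
\cite{MMNS}.

\begin{maincor}\label{cor:main}
The motivic PT and DT series of $Y$ satisfy
\begin{align*}
Z_{\rm PT}(-s,T)&=\prod_{m\ge1}\prod_{j=0}^{m-1}
\bigl(1-\LL^{-\frac m2+\oh+j}s^mT\bigr),\\
\frac{Z_{\rm DT}(-s,T)}{Z_{\rm PT}(-s,T)}&=\prod_{m\ge1}\prod_{j=0}^{m-1}
\bigl(1-\LL^{-\frac m2+1+j}s^m\bigr)^{-1}\bigl(1-\LL^{-\frac m2+2+j}s^m\bigr)^{-1}.
\end{align*}
\end{maincor}

\section{Preliminaries}\label{sec:prelim}

\subsection{Motives}
Let $\LL$ be the class of the affine line, and put $q=-\LL^{\oh}$. Our series
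have coefficients in
\[
\cM=K_0(\mathrm{Var}_\C)\bigl[\LL^{-\oh},\ (\LL^n-1)^{-1}:n\ge1\bigr].
\]
The computations of \cite{MMNS} take place in a completed ring of Chow motives,
of which the uncompleted ring is regarded there as a subring. The ring $\cM$ maps
to this completion, so our identities imply theirs.

We use the following standard facts. Constructible sets have classes in $\cM$,
and bijective morphisms preserve them. If $G$ is an extension of a product of
general linear groups by a unipotent group, then $[G]$ is invertible and
principal $G$-bundles are Zariski locally trivial. Finally:
\begin{itemize}
\item[(F)] If $X\to S$ and $X'\to S$ have isomorphic reduced fibres over the
residue field of every point of the scheme $S$, then $[X]=[X']$.
\end{itemize}
To see (F), spread out an isomorphism from a generic point of $S$ and use
noetherian induction.

For a regular function $f$ on a smooth variety $X$, let $[\varphi_f]$ be its
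motivic vanishing cycle \cite{DL}, with $[\varphi_0]=-[X]$. The \emph{virtual
motive} of the critical locus is
\[
[\crit(f)]_\vir=-q^{-\dim X}[\varphi_f].
\]
The vanishing cycle is local on $X$ and supported on $\crit(f)$. So this class is
unchanged if $X$ is replaced by an open neighbourhood of $\crit(f)$. For a
constructible subset $C\subset X$, we write
\[
\ang C=[C\cap f^{-1}(0)]-[C\cap f^{-1}(1)].
\]

\begin{thm}[{\cite[Proposition 1.11]{BBS}}]\label{thm:bbs}
Let $X$ be a smooth quasi-projective variety with a linearized action of a torus
$\mathbb T$, and let $f$ be equivariant with respect to a primitive character of
$\mathbb T$. Suppose that for some subgroup $\C^*\subset\mathbb T$ the fixed
locus is compact and $\lim_{t\to0}tp$ exists for every $p\in X$. Then
$[\varphi_f]$ has trivial monodromy and equals $-\ang X$.
\end{thm}

\subsection{The conifold quiver and its moduli spaces}
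The quiver $Q$ has vertices $0,1$, arrows $a_1,a_2\colon0\to1$ and
$b_1,b_2\colon1\to0$, and potential $W=a_1b_1a_2b_2-a_1b_2a_2b_1$. Let $J$ be its
Jacobian algebra. The Euler form of $Q$ is the symmetric form
\[
\chi(\al,\be)=\al_0\be_0+\al_1\be_1-2\al_0\be_1-2\al_1\be_0 .
\]

Given $\al\in\N^2$, put $V_i=\C^{\al_i}$, $V=V_0\oplus V_1$ and
$G_\al=\GL(V_0)\times\GL(V_1)$. The spaces of \emph{even} and \emph{odd}
operators on $V$ are
\[
\g^+=\End V_0\oplus\End V_1,\qquad \g^-=\Hom(V_0,V_1)\oplus\Hom(V_1,V_0).
\]
The supertrace of $\phi=(\phi_0,\phi_1)\in\g^+$ is
$\str\phi=\tr\phi_0-\tr\phi_1$. The \emph{supertrace form} $\str(\phi\psi)$ is
nondegenerate on both spaces. It is symmetric on $\g^+$ and skew on $\g^-$.
Writing $[\phi,u]=\phi u-u\phi$ and $\{u,u'\}=uu'+u'u$, we therefore have
\begin{equation}\label{eq:adj}
\str\bigl([\phi,u]\,u'\bigr)=\str\bigl(\phi\,\{u,u'\}\bigr),
\qquad \phi\in\g^+,\quad u,u'\in\g^-.
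\end{equation}

A representation $(A_1,A_2,B_1,B_2)$ of $Q$ on $V$ amounts to two odd operators
\[
x=A_2+B_2,\qquad z=A_1+B_1 .
\]
So the space of representations is $R_\al=\g^-\times\g^-$, and the trace of $W$
is the function
\[
f=\tr(B_2A_2B_1A_1-B_1A_2B_2A_1)=\str(x^2z^2).
\]
The $J$-modules are the critical points of $f$. By \eqref{eq:adj}, they are given
by
\begin{equation}\label{eq:rel}
[x^2,z]=[z^2,x]=0 .
\end{equation}

The framed quiver $\Qt$ has one more vertex $\infty$, one more arrow
$\infty\to0$, and the same potential. A representation of $\Qt$ of dimension
vector $(\al,1)$ is a \emph{pair} $(V,v)$, where $V$ is a representation of $Q$
and $v\in V_0$. Write $\ze(V)=\ze\cdot\udim V$. The pair is \emph{$\ze$-stable}
if
\begin{itemize}
\item $\ze(U)<0$ for every nonzero subrepresentation $U\subset V$, and
\item $\ze(V/U)>0$ for every subrepresentation $U\subsetneq V$ containing $v$.
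\end{itemize}
It is \emph{$\ze$-semistable} if the weak inequalities hold.

By \cite{Ki}, the stable pairs form a principal $G_\al$-bundle over a smooth
quasi-projective variety $\MM_\ze(\Qt,\al)$ of dimension $\al_0-\chi(\al,\al)$.
If $\ze$ is rational and all semistable pairs are stable, this variety is the
Proj of a ring of semi-invariants, and is projective over the affine quotient of
$R_\al\times V_0$. The moduli space $\MM_\ze(\Jt,\al)$ is the critical locus of
$f$ on $\MM_\ze(\Qt,\al)$, and this presentation defines its virtual motive.

\subsection{Generating series}
By a \emph{class} $\cC$ we mean a collection of constructible sets
$\cC_\al\subset R_\al\times V_0$ that are invariant under $G_\al$ and under
rescaling $A_1$. Its generating series is
\[
A_\cC(y_0,y_1)=\sum_{\al\in\N^2}q^{\chi(\al,\al)}
\frac{\ang{\cC_\al}}{[G_\al]}\,y^\al\in\cM[[y_0,y_1]].
\]
An unframed representation $V$ is identified with the pair $(V,0)$. The series of
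the class of all unframed representations is the \emph{universal series} $A$.

The next lemma is the multiplicativity of the integration map \cite{Mo1,Na}.

\begin{lem}\label{lem:mult}
Let $\cC,\cD,\cE$ be classes, with $\cD$ unframed. Suppose that the number of
subrepresentations $U\subset V$ with $v\in U$, $(U,v)\in\cC$ and $V/U\in\cD$ is
one if $(V,v)\in\cE$, and zero otherwise. Then $A_\cE=A_\cC A_\cD$.
\end{lem}

\begin{proof}
Stratify $\cE_\al$ by $\be=\udim U$, and put $\ga=\al-\be$. The graded subspaces
$U$ of dimension vector $\be$ form a product of Grassmannians, of class
\[
\LL^{-\be_0\ga_0-\be_1\ga_1}\frac{[G_\al]}{[G_\be][G_\ga]} .
\]
For fixed $U$ the arrows are block triangular, so the pairs form the set
$\cC_\be\times\cD_\ga\times\C^{2\be_0\ga_1+2\be_1\ga_0}$. On this set, $f$ is the
sum of its values on the two diagonal blocks. The stratum therefore contributes
\[
\LL^{-\chi(\be,\ga)}\frac{\ang{\cC_\be\times\cD_\ga}}{[G_\be][G_\ga]}
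\]
to $\ang{\cE_\al}/[G_\al]$.

For $i=0,1$, let $c_i$ and $d_i$ be the classes of $f^{-1}(i)$ in $\cC_\be$ and
in $\cD_\ga$. Rescaling $A_1$ trivializes $f$ over $\C^*$ on each factor, so
\begin{align*}
\ang{\cC_\be\times\cD_\ga}
&=\bigl(c_0d_0+(\LL-1)c_1d_1\bigr)-\bigl(c_0d_1+c_1d_0+(\LL-2)c_1d_1\bigr)\\
&=(c_0-c_1)(d_0-d_1)=\ang{\cC_\be}\ang{\cD_\ga}.
\end{align*}
The lemma follows, since
$\chi(\al,\al)-2\chi(\be,\ga)=\chi(\be,\be)+\chi(\ga,\ga)$.
\end{proof}

\section{The universal series}

\subsection{The product formula}
For $k=1,2$, let
\[
e_k(t)=\sum_{m\ge0}\frac{q^{km^2}}{[\GL_m]}\,t^m .
\]
Comparing coefficients, with $[\GL_m]=\LL^{m-1}(\LL^m-1)[\GL_{m-1}]$, gives
\begin{equation}\label{eq:qdiff}
e_1(\LL t)=(1-\LL^{\oh}t)\,e_1(t),\qquad e_2(\LL t)=(1-\LL t)^{-1}e_2(t).
\end{equation}
This section proves the following form of \cite[Theorem 2.1]{MMNS}.

\begin{thm}\label{thm:univ}
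The universal series is $A=\prod_{\al\in\Delta_+}A^\al(y^\al)$, where
\[
A^\al(t)=\begin{cases}
e_1(t)&\al\in\Delta_+^\re,\\
e_2(t)^2(1-\LL t)^{-1}&\al\in\Delta_+^\im.
\end{cases}
\]
\end{thm}

\subsection{The rank of the potential}
Fix $x\in\g^-$. Let $E_x=\{\phi\in\g^+\mid[\phi,x]=0\}$ be its centralizer, let
$r_x$ be the rank of the supertrace form restricted to $E_x$, and put
\[
w(x)=2\dim E_x-r_x .
\]

\begin{lem}\label{lem:rank}
The quadratic form $f_x(z)=\str(x^2z^2)$ on $\g^-$ has rank $\dim\g^+-w(x)$.
\end{lem}

\begin{proof}
By \eqref{eq:adj}, the polarization of $f_x$ is $\str([x^2,z]z')$. Since
$[x^2,z]=[x,\{x,z\}]$, the rank of $f_x$ is the rank of the composite
\[
\g^-\xrightarrow{\ \{x,-\}\ }\g^+\xrightarrow{\ [x,-]\ }\g^- .
\]
The second map has kernel $E_x$. By \eqref{eq:adj} again, the first has image
$E_x^\perp$. Hence
\[
\rank f_x=\dim E_x^\perp-\dim(E_x\cap E_x^\perp)
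=(\dim\g^+-\dim E_x)-(\dim E_x-r_x).\qedhere
\]
\end{proof}

\begin{cor}\label{cor:weight}
The universal series counts single odd operators $x$ with weight $q^{w(x)}$:
\begin{equation}\label{eq:weight}
A=\sum_{\al\in\N^2}\frac{y^\al}{[G_\al]}
\sum_{k\ge0}q^k\,\bigl[\{x\in\g^-\mid w(x)=k\}\bigr].
\end{equation}
\end{cor}

\begin{proof}
The form $f_x$ is a bilinear pairing of rank $\oh\rank f_x$ between $A_1$ and
$B_1$. Each of these varies in a space of dimension $d=\al_0\al_1$. Over the
locus of those $(x,B_1)$ for which $f$ is a nonzero linear form in $A_1$, the sets
$f^{-1}(0)$ and $f^{-1}(1)$ are affine bundles of the same rank, and they cancel
in $\ang{R_\al}$. For given $x$, the remaining $B_1$ form a vector space of
dimension $d-\oh\rank f_x$, and for these $f=0$ for all $A_1$. So $x$ enters
$\ang{R_\al}$ with weight $q^{4d-\rank f_x}$. By Lemma~\ref{lem:rank}, this equals
$q^{w(x)-\chi(\al,\al)}$.
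\end{proof}

\subsection{Nilpotent and invertible operators}
Let $A^{\rm nil}$ and $A^{\rm inv}$ be the series obtained by restricting the
right hand side of \eqref{eq:weight} to nilpotent and to invertible $x$.

\begin{prop}\label{prop:nil}
We have
$A^{\rm nil}=\prod_{\al\in\Delta_+^\re}e_1(y^\al)
\prod_{\al\in\Delta_+^\im}e_2(y^\al)^2$.
\end{prop}

\begin{proof}
A nilpotent odd operator has a Jordan basis of homogeneous vectors. Its
$G_\al$-orbit is thus given by the multiplicities in a decomposition
\[
(V,x)=\bigoplus_S S\otimes\C^{m_S}
\]
into Jordan chains $S$. There are two chains of each length, one starting in
$V_0$ and one in $V_1$. The dimension vectors of the chains of odd length are the
real roots, each occurring once. Those of the chains of even length are the
imaginary roots, each occurring twice.

The chains are indecomposable and pairwise non-isomorphic, so
\[
E_x=\mathfrak n\oplus\prod_S\Mat_{m_S}(\C),
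\]
where $\mathfrak n$ is the radical. Elements of the ideal $\mathfrak n$ are
nilpotent and so have supertrace zero. Hence $\mathfrak n$ lies in the kernel of
the supertrace form on $E_x$. The matrix factors are mutually orthogonal, and on
$\Mat_{m_S}(\C)$ the form is $\dim S_0-\dim S_1$ times the trace form. Therefore
\[
r_x=\sum_{S\text{ odd}}m_S^2,\qquad
w(x)=2\dim\mathfrak n+\sum_{S\text{ odd}}m_S^2+2\sum_{S\text{ even}}m_S^2 ,
\]
where odd and even refer to the length.

The stabilizer of $x$ in $G_\al$ is
$E_x^\times=(1+\mathfrak n)\rtimes\prod_S\GL_{m_S}$, so the orbit has class
$[G_\al]/[E_x^\times]$. Its contribution to the coefficient of $y^\al$ is
\[
\frac{q^{w(x)}}{[E_x^\times]}
=\prod_{S\text{ odd}}\frac{q^{m_S^2}}{[\GL_{m_S}]}
\prod_{S\text{ even}}\frac{q^{2m_S^2}}{[\GL_{m_S}]} .
\]
Now sum over all multiplicities $m_S$.
\end{proof}

\begin{prop}\label{prop:inv}
We have $A^{\rm inv}=\prod_{\al\in\Delta_+^\im}(1-\LL y^\al)^{-1}$.
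\end{prop}

\begin{proof}
If $x$ is invertible, then $\al=(n,n)$, and $x$ is given by two arbitrary
invertible matrices $A_2$ and $g=B_2A_2$. An even operator $\phi$ lies in $E_x$
exactly when $\phi_0$ commutes with $g$ and $\phi_1=A_2\phi_0A_2^{-1}$. So the
supertrace vanishes on the algebra $E_x$, and $q^{w(x)}=[E_x]$. The coefficient
of $(y_0y_1)^n$ in $A^{\rm inv}$ is therefore $[C_n]/[\GL_n]$, where
\[
C_n=\{(g,\phi_0)\in\GL_n\times\Mat_n\mid g\phi_0=\phi_0g\}.
\]

This class is known \cite{BM}; we obtain it from Burnside's orbit counting
argument. A rational canonical form of size $n$ is given by its invariant factors
$p_1,p_2,\dots$, where $p_{k+1}$ divides $p_k$. The quotients $p_k/p_{k+1}$ are
arbitrary monic polynomials whose degrees $d_k$ satisfy $\sum kd_k=n$. So these
forms are parametrized by a disjoint union $P_n$ of affine spaces, with
\[
\sum_{n\ge0}[P_n]\,t^n=\prod_{k\ge1}(1-\LL t^k)^{-1}.
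\]
Map $C_n$ to $\Mat_n$ by $(g,\phi_0)\mapsto\phi_0$, and map $\GL_n\times P_n$ to
$\Mat_n$ by $(h,p)\mapsto hph^{-1}$. Over any field, a matrix $\phi_0$ is
conjugate to exactly one rational canonical form. Hence the two reduced fibres
over $\phi_0$ are its centralizer in $\GL_n$ and a translate of that centralizer.
By (F), $[C_n]=[\GL_n][P_n]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:univ}]
By Fitting's lemma, every odd operator splits uniquely as $x=x'\oplus x''$ along a
graded decomposition $V=V'\oplus V''$, with $x'$ nilpotent and $x''$ invertible.
Operators commuting with $x$ preserve this decomposition. So
$E_x=E_{x'}\oplus E_{x''}$ is an orthogonal sum, and $w(x)=w(x')+w(x'')$. The
graded decompositions with dimension vectors $\be,\ga$ form the variety
$G_\al/(G_\be\times G_\ga)$. Thus \eqref{eq:weight} gives
$A=A^{\rm nil}A^{\rm inv}$, and Propositions \ref{prop:nil} and \ref{prop:inv}
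complete the proof.
\end{proof}

\section{Framed invariants}

\subsection{The subrepresentation of maximal weight}
Fix any $\ze\in\R^2$, and consider the following classes:
\begin{itemize}
\item $\cF$, the unframed representations whose nonzero subrepresentations $U$
all have $\ze(U)<0$;
\item $\cG$, the pairs $(V,v)$ such that $\ze(V/U)\ge0$ for every
subrepresentation $U$ containing $v$;
\item $\cT$, the pairs in $\cG$ with $v=0$;
\item $\cS$, the pairs in $\cG$ with $V\in\cF$.
\end{itemize}
These are classes in our sense. Indeed, having a subrepresentation of given
dimension vector, containing $v$ if required, is a closed condition, and
rescaling $A_1$ does not change the subrepresentations.

\begin{lem}\label{lem:max}
Every pair $(V,v)$ has exactly one subrepresentation $U$ containing $v$ such that
$(U,v)\in\cG$ and $V/U\in\cF$. Moreover, $V\in\cF$ if and only if $U\in\cF$.
\end{lem}

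\begin{proof}
Among the subrepresentations containing $v$, consider those on which $\ze$ is
maximal, and let $U$ be one of largest dimension. Then $(U,v)\in\cG$ and
$V/U\in\cF$. Suppose that $U'$ has the same two properties. Then $U'/(U\cap U')$
has nonnegative weight and embeds in $V/U$, so it is zero. Thus $U'\subset U$,
and $U'=U$ by symmetry. The last assertion holds because $\cF$ is closed under
subrepresentations and extensions.
\end{proof}

\begin{prop}\label{prop:S}
We have
\[
A_\cS=\prod_{\substack{\al\in\Delta_+\\ \ze\cdot\al<0}}
\frac{A^\al(\LL^{\al_0}y^\al)}{A^\al(y^\al)} .
\]
\end{prop}

\begin{proof}
Apply Lemmas \ref{lem:max} and \ref{lem:mult}, first to all pairs with $v=0$, and
then to all pairs with $V\in\cF$. In the second case, the free choice of $v$
contributes a factor $\LL^{\al_0}$. We obtain
\[
A=A_\cT A_\cF,\qquad A_\cF(\LL y_0,y_1)=A_\cS(y_0,y_1)\,A_\cF(y_0,y_1).
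\]
By Theorem~\ref{thm:univ} we also have $A=A^+A^-$, where $A^+$ collects the
factors with $\ze\cdot\al\ge0$ and $A^-$ those with $\ze\cdot\al<0$. All these
series have constant term $1$, and
\[
A_\cT/A^+=A^-/A_\cF .
\]
Every nonconstant monomial $y^\be$ on the left has $\ze\cdot\be\ge0$, and every
one on the right has $\ze\cdot\be<0$. So both sides equal $1$. Hence $A_\cF=A^-$,
which gives the formula for $A_\cS$.
\end{proof}

\subsection{Comparison with the virtual motive}
The vector $\ze$ in Theorem~\ref{thm:main} may be orthogonal to a dimension
vector that is not a root. In that case $\cS$ can contain pairs that are not
stable. The next lemma will show that these are not critical points. It is known
from \cite{NN} for stable modules; the proof below is the usual dimension count
for preprojective algebras, as in \cite{CB}.

\begin{lem}\label{lem:brick}
If $V$ is a $J$-module with $\End_J(V)=\C$, then $\udim V\in\Delta_+$.
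\end{lem}

\begin{proof}
Let $\al=\udim V$ and $\mu=\{x,z\}$. By \eqref{eq:rel}, $[x,\mu]=[x^2,z]=0$ and
likewise $[z,\mu]=0$. So $\mu$ is a scalar. Consider the maps
\[
\g^+\xrightarrow{\ D\ }\g^-\oplus\g^-\xrightarrow{\ D'\ }\g^+,
\]
where $D\phi=([\phi,x],[\phi,z])$ and $D'(u,u')=\{u,z\}+\{x,u'\}$. We have
$D'D\phi=[\phi,\mu]=0$. By \eqref{eq:adj}, the image of $D'$ is the orthogonal
complement of $\ker D=\C$. So both maps have rank $\dim\g^+-1$, and
$2(\dim\g^+-1)\le2\dim\g^-$. This says that $(\al_0-\al_1)^2\le1$.
\end{proof}

\begin{prop}\label{prop:vir}
If $\ze$ is orthogonal to no root, then $Z_\ze(y_0,y_1)=A_\cS(q^{-1}y_0,y_1)$.
\end{prop}

\begin{proof}
Fix $\al$. Increase both coordinates of $\ze$ slightly to get a rational vector
$\ze'$ such that, for all $0\ne\be\le\al$, the number $\ze'\cdot\be$ is negative
if $\ze\cdot\be<0$ and positive otherwise. Then $\cS_\al$ is both the
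$\ze'$-stable and the $\ze'$-semistable locus. So $X=\cS_\al/G_\al$ is smooth,
and it is projective over the affine quotient.

The torus $(\C^*)^5$ rescaling the four arrows and $v$ has a linearized action on
$X$, and $f$ has the primitive character $(1,1,1,1,0)$. The diagonal $\C^*$
contracts the affine quotient to a point. By projectivity, all limits at $0$
exist in $X$ and the fixed locus is compact. Theorem~\ref{thm:bbs} now gives
\[
[\crit(f|_X)]_\vir=q^{-\dim X}\ang X
=q^{\chi(\al,\al)-\al_0}\frac{\ang{\cS_\al}}{[G_\al]} .
\]

It remains to check that the open subset $\MM_\ze(\Qt,\al)\subset X$ contains
$\crit(f|_X)$. Suppose that $(V,v)\in\cS_\al$ is not $\ze$-stable and that $V$ is
a $J$-module. Then $V$ has a nonzero quotient $V'$ in which $v$ vanishes and for
which $\ze(V')=0$. Choose $V'$ of least dimension. Its proper nonzero quotients
then have positive weight, so its proper nonzero submodules have negative weight.
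The image of an endomorphism is both a quotient and a submodule. Hence every
nonzero endomorphism of $V'$ is invertible, and $\End_J(V')=\C$. By
Lemma~\ref{lem:brick}, $\udim V'$ is a root orthogonal to $\ze$, which is a
contradiction.
\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Recall that $q=-\LL^\oh$. Propositions \ref{prop:S} and \ref{prop:vir} give
\[
Z_\ze(-y_0,y_1)
=\prod_{\substack{\al\in\Delta_+\\ \ze\cdot\al<0}}
\frac{A^\al(\LL^{\frac{\al_0}2}y^\al)}{A^\al(\LL^{-\frac{\al_0}2}y^\al)}
=\prod_{\substack{\al\in\Delta_+\\ \ze\cdot\al<0}}\ \prod_{j=0}^{\al_0-1}
\left.\frac{A^\al(\LL t)}{A^\al(t)}\right|_{t=\LL^{-\frac{\al_0}2+j}y^\al}.
\]
By \eqref{eq:qdiff}, the ratio $A^\al(\LL t)/A^\al(t)$ equals $1-\LL^\oh t$ for a
real root, and $(1-\LL t)^{-1}(1-\LL^2t)^{-1}$ for an imaginary root. So the
inner product is $Z_\al(-y_0,y_1)$.
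\end{proof}

\begin{rk}
In \cite[Section 3.3]{MMNS} the series $Z_\ze$ is also defined without vanishing
cycles, as $A_{\cS'}(q^{-1}y_0,y_1)$, where $\cS'$ is the class of
$\ze$-semistable pairs. The theorem holds for that definition too. Let $\cF'$ be
defined like $\cF$, with the weak inequality. In Lemma~\ref{lem:max}, we have
$V\in\cF'$ if and only if $U\in\cF'$. Hence
\[
A_{\cF'}=A_{\cT\cap\cF'}A_\cF,\qquad
A_{\cF'}(\LL y_0,y_1)=A_{\cS'}(y_0,y_1)\,A_\cF(y_0,y_1).
\]
The class $\cT\cap\cF'$ consists of the members of $\cT$ of weight zero. Its
series is thus the weight zero part of $A_\cT=A^+$, which is $1$ when $\ze$ is
orthogonal to no root. So $A_{\cF'}=A_\cF$ and $A_{\cS'}=A_\cS$.
\end{rk}

\section{The DT and PT chambers}

Fix a dimension vector $\al$. By \cite[Propositions 2.10--2.13]{NN}, for small
generic $\varepsilon>0$ the space $\MM_\ze(\Jt,\al)$ parametrizes stable pairs on
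$Y$ if $\ze=(-1+\varepsilon,1)$, and ideal sheaves of compact subschemes of $Y$
if $\ze=(-1-\varepsilon,1)$. The series $Z_{\rm PT}$ and $Z_{\rm DT}$ are the
generating series of the virtual motives of these spaces.

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Only roots $\be\le\al$ affect the coefficient of $y^\al$. For small
$\varepsilon$, those with $\ze\cdot\be<0$ are the roots $(m,m-1)$ in the PT case,
and the roots $(m,m-1)$ and $(m,m)$ in the DT case. Their monomials are $s^mT$ and
$s^m$ respectively. Now apply Theorem~\ref{thm:main}.
\end{proof}

\end{document}
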